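\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,tikz-cd,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathsf{id}}
\newcommand{\sym}{\mathsf{sym}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Syn}{\mathbf{S}}
\newcommand{\EHyp}{\mathbf{EHyp}}
\newcommand{\MH}{\mathbf{MHypI}}
\newcommand{\ME}{\mathbf{MEHypI}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}

\begin{document}

\title{Boxes as Generators: A Short Completeness Proof for
DPO Rewriting of Monoidal E-Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
E-hypergraphs generalise the e-graphs of equality saturation from
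algebraic to monoidal theories. Tiurin, Barrett, Ghica and Hu showed
that, modulo double-pushout (DPO) rewriting, they form the free
semilattice-enriched PROP on a given theory. We give a short,
self-contained proof of this theorem from two observations.
E-hypergraphs form an ordinary free PROP once each box is counted as a
generator. A convex boundary complement is an e-hypergraph from which
one marked edge has been deleted. It follows that rewriting generates
the least congruence containing the rules, and the theorem reduces to
a comparison of two universal properties.
\end{abstract}

\section{Introduction}

An optimiser that applies rewrites one after another may lose a good
program by choosing a bad order. \emph{Equality saturation}~\cite{tate}
avoids the choice by keeping every version of the program found so
far. Tiurin, Barrett, Ghica and Hu~\cite{tbgh} gave the underlying data
structure a categorical semantics and a theory of double-pushout (DPO)
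rewriting, both valid for monoidal theories. Their main theorem says
that the two agree. This paper gives a simpler proof of that theorem.

\subsection{E-graphs}

An \emph{e-graph}~\cite{egg} stores many equivalent terms in one graph
by grouping its nodes into classes. After the rule
$y*2 \to y \ll 1$ is applied to $(a*2)/2$, for instance, the first
argument of the division is a class with two alternatives, $a*2$ and
$a \ll 1$. The rest of the term is stored only once.

\subsection{Semilattice Enriched Categories}

In~\cite{tbgh} a class of alternatives is a join $f_1+\dots+f_k$ of
parallel morphisms. Composition and tensor distribute over joins, and
these laws express the sharing of a context between alternatives. In a
string diagram a join is drawn as a box with one compartment for each
summand.

\subsection{Combinatorial Representation of Enriched String Diagrams}

An \emph{e-hypergraph} encodes such a picture as a hypergraph in which
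some edges contain further hypergraphs. The laws of symmetric monoidal
categories hold up to isomorphism. The laws $\cS$ of joins and the
equations $\cE$ of a theory are imposed by DPO rewriting, which may act
at any depth inside the boxes.

\subsection{Soundness and Completeness}

The full completeness theorem of~\cite{tbgh} is the equivalence
\[
  \Syn^+(\Sigma,\cE)\;\cong\;\ME(\Sigma)/\cS,\cE
\]
between the free enriched category and e-hypergraphs modulo rewriting.
The original proof constructs pushouts of e-hypergraphs through a
series of case analyses and shows that boundary complements are
unique. It settles the case $\cE=\varnothing$ by normal forms. It then
treats $\cE$ by two inductions, one pasting pushout squares along a
syntactic context and one decomposing a graph around a match.

We use two observations instead.
\begin{enumerate}
\item A box together with its contents can be regarded as a single
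generator. Hence $\ME(\Sigma)$ is a free PROP, and functors out of it
are defined by recursion (Proposition~\ref{prop:eval}).
\item If the redex removed by a DPO step is replaced by one fresh edge,
the result is again a well-formed e-hypergraph. Convexity of the match
is what makes it acyclic. Hence a step replaces one subexpression by
another (Proposition~\ref{prop:step}).
\end{enumerate}
The theorem then follows for all $\cE$ at once. We need no normal
forms, no uniqueness of complements and no decomposition lemma, and the
one pushout we need is described in a few lines. We take the
definitions and the hypothesis on $\Sigma$ from~\cite{tbgh}, but none
of its results. Complete proofs are in the Appendix.

\subsection{Related Work}

The closest work is~\cite{tbgh}, which builds on the convex DPO
rewriting of Bonchi et al.~\cite{sdrt2}. It has been extended to
variable binding in~\cite{lambda}. Different categorical accounts of
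e-graphs use adhesive categories~\cite{eggs} and initial
functors~\cite{patterson}.

Both of our observations have precedents. Drewes, Hoffmann and
Plump~\cite{dhp} define hierarchical graphs recursively, as graphs
whose edges contain graphs, and hierarchical hypergraphs represent
monoidal closed categories in~\cite{agsz}. Bauderon and
Courcelle~\cite{bc} relate DPO rewriting to substitution in graph
expressions. The link between convex subgraphs and substitution into a
single node is familiar from the theory of
properads~\cite{hry,kock}. Our contribution is to apply these ideas to
the boundary complements of~\cite{tbgh}, and the proof that results.

\section{Categorical Semantics of E-Graphs}

We write $f;g$ for composition in diagrammatic order. A
\emph{signature} is a set, possibly infinite, of generators with types
$n\to m$. A \emph{PROP} is a strict symmetric monoidal category whose
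objects are the natural numbers under addition. \emph{PROP functors}
are strict symmetric monoidal and fix the objects. For a signature
$\Sigma$ and a set $\cE$ of equations between $\Sigma$-terms,
$\Syn(\Sigma)$ is the free PROP and $\Syn(\Sigma,\cE)$ its quotient by
$\cE$.

\begin{definition}[Enriched PROP]
A PROP is \emph{enriched} if each hom-set carries an associative,
commutative and idempotent operation $+$ that is preserved by $;$ and
$\otimes$ in each argument. An \emph{enriched functor} is a PROP
functor that preserves $+$.
\end{definition}

The free enrichment $\Syn^+(\Sigma,\cE)$ has as morphisms the
non-empty finite sets of parallel morphisms of $\Syn(\Sigma,\cE)$. Its
join is union, and $;$ and $\otimes$ act elementwise. A PROP functor
$P$ from $\Syn(\Sigma,\cE)$ to an enriched PROP $\mathbb A$ has exactly
one enriched extension, $\{f_1,\dots,f_k\}\mapsto\sum_r Pf_r$. So
\emph{an enriched functor $\Syn^+(\Sigma,\cE)\to\mathbb A$ is the same
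as an interpretation of $\Sigma$ in $\mathbb A$ that satisfies $\cE$.}

\section{String Diagram Rewrite Theory}\label{sec:flat}

A \emph{hypergraph} over a signature $\Gamma$ has finite sets $V$ of
vertices and $E$ of edges. Each edge $e$ has lists $s(e)$ and $t(e)$ of
sources and targets, and a label $l(e)\in\Gamma$ of type
$|s(e)|\to|t(e)|$. Homomorphisms preserve these data. Paths run from
sources to targets. A sub-hypergraph is \emph{convex} if it contains
every path between two of its vertices.

\begin{definition}[MDA hypergraphs]
A hypergraph is \emph{monogamous} if each vertex occurs at most once
as a source and at most once as a target, counting multiplicity. It is
\emph{MDA} if it is monogamous and has no directed cycle. Its
\emph{inputs} are the vertices that are not targets, and its
\emph{outputs} are those that are not sources.

The morphisms $n\to m$ of the PROP $\MH(\Gamma)$ are the isomorphism
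classes of MDA hypergraphs with $n$ linearly ordered inputs and $m$
linearly ordered outputs. Tensor is disjoint union, and composition
glues outputs to inputs in order.
\end{definition}

\begin{theorem}[{\cite[Corollary~26]{sdrt2}}]\label{thm:flat}
For every signature $\Gamma$, the PROP functor
$\sem{-}:\Syn(\Gamma)\to\MH(\Gamma)$ that sends each generator to a
single edge is an isomorphism.
\end{theorem}

This classical fact, also used in~\cite{tbgh}, involves neither boxes
nor rewriting. For completeness we recall its proof by topological
sorting in Appendix~\ref{app:flat}.

\section{E-Hypergraphs}\label{sec:ehyp}

We recall the definitions of~\cite[Section~IV]{tbgh}, phrased in terms
of layers.

\begin{definition}[E-hypergraphs]
An \emph{e-hypergraph} over $\Gamma$ is a hypergraph in which edges of
any type may carry an extra label $\bot$. These edges are called
\emph{boxes}. The set $V+E$ is partitioned into \emph{layers}: a
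possibly empty \emph{top layer} and some non-empty \emph{branches}.
Each branch belongs to one box, the \emph{parent} of its elements. We
require that
\begin{enumerate}
\item an edge lies in the same layer as its sources and targets;
\item every box has at least two branches;
\item no box is its own ancestor.
\end{enumerate}
The morphisms of $\EHyp(\Gamma)$ are the hypergraph homomorphisms
$\phi$ that map each branch of each box $e$ into a branch of $\phi(e)$.
\end{definition}

In the notation of~\cite{tbgh}, $<$ is the ancestor relation and
$\smile$ relates the elements of a common branch. A homomorphism may
send top-level elements into a branch. The \emph{depth} of an
e-hypergraph is the largest number of ancestors of an element.

\begin{definition}[Diagrams]
A \emph{diagram} $n\to m$ is an e-hypergraph whose underlying
hypergraph is MDA, together with linear orders on the inputs and on
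the outputs of each layer. We call these the \emph{lists} of the layer.
The top layer must have $n$ inputs and $m$ outputs, and each branch of
a box $e$ must have $|s(e)|$ inputs and $|t(e)|$ outputs. Diagrams are
taken up to isomorphisms that preserve the lists.
\end{definition}

These are the well-typed MDA extended cospans
$n\to n'\to G\leftarrow m'\leftarrow m$ of~\cite{tbgh}. There $n'$
enumerates all inputs and $n$ the top-level ones, and an isomorphism
retains only the order within each layer. The same holds for outputs.

A branch together with all its descendants is itself a diagram.
Conversely, given non-empty diagrams $F_1,\dots,F_k:n\to m$ with
$k\ge2$, let
\[
  \B(F_1,\dots,F_k):n\to m
\]
be the diagram whose top layer is one box, with its sources and
targets as lists, and whose branches hold the $F_r$. It does not depend
on the order of the arguments. The tensor of two diagrams is their
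disjoint union, with the top lists concatenated. Their composite glues
the top outputs of the first to the top inputs of the second. This
gives the PROP $\ME(\Gamma)$.

\begin{remark}[Standing hypothesis]\label{rem:hyp}
As in~\cite{tbgh}, we fix a signature $\Sigma$ \emph{without scalars}:
no $\Sigma$-term of type $0\to0$ contains a generator. The letter
$\Gamma$ continues to denote an arbitrary signature.
\end{remark}

Call two elements \emph{connected} if they are linked by a chain of
incidences between vertices and edges, in either direction. Connected
elements lie in the same layer.

\begin{lemma}\label{lem:conn}
In a diagram over $\Sigma$, every top-level element is connected to a
top-level input or output. In particular, the only diagram $0\to0$ is
the empty diagram $\id_0$.
\end{lemma}

Over $\Sigma$ we put $\B(\id_0,\dots,\id_0)=\id_0$, so that $\B$ is
defined at every type. The next lemma supplies all the pushouts we
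need. It also shows that the composition above is composition by
pushout, as in~\cite{tbgh}.

\begin{lemma}[Gluing]\label{lem:glue}
Let $A\xleftarrow{a}Z\xrightarrow{c}C$ be a span in $\EHyp(\Gamma)$
with $Z$ a set of top-level vertices. Suppose that $a(Z)$ lies in the
top layer of $A$ and that $c(Z)$ lies in one layer $\Lambda$ of $C$.
Suppose also that $\Lambda$ is the top layer, or that every top-level
element of $A$ is connected to $a(Z)$. Then the pushout exists and is
computed on underlying hypergraphs. Its layers are the branches of $A$
and the layers of $C$, with the top layer of $A$ merged into $\Lambda$.
Each branch keeps its parent.
\end{lemma}

Composition and tensor never look inside a box. Applying
Theorem~\ref{thm:flat} to a signature that contains all boxes therefore
gives our first observation.

\begin{proposition}[Evaluation]\label{prop:eval}
Let $\Gamma$ be any signature.
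\begin{enumerate}
\item Every diagram over $\Gamma$ is the value of an expression built
from generators, identities and symmetries by $;$, $\otimes$ and $\B$.
\item Every interpretation of $\Gamma$ in an enriched PROP $\mathbb A$
extends to a unique PROP functor $X:\ME(\Gamma)\to\mathbb A$ such that
\begin{equation}\label{eq:eval}
  X\,\B(F_1,\dots,F_k)=XF_1+\dots+XF_k .
\end{equation}
\end{enumerate}
\end{proposition}

\section{DPOI-Rewriting for E-Hypergraphs}\label{sec:dpo}

A \emph{rule} is a pair $\langle L,R\rangle$ of diagrams $i\to j$ over
$\Sigma$. Their top lists give a span $L\leftarrow i+j\to R$. If
$i=j=0$, both sides are empty and the rule changes nothing, so we
assume $i+j>0$. We recall extended DPO rewriting with interfaces
(EDPOI) from~\cite[Section~V]{tbgh}.

\begin{definition}[Convex EDPOI rewriting]\label{def:dpo}
For parallel diagrams $G$ and $H$, write
$G\Rrightarrow_{\langle L,R\rangle}H$ if there are two pushout squares
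in $\EHyp(\Sigma)$
\[
\begin{tikzcd}
L\arrow[d,"\mu"'] & i+j\arrow[l]\arrow[r]\arrow[d,"{c=[c_1,c_2]}"]
  & R\arrow[d,"\nu"]\\
G & C\arrow[l,"p"]\arrow[r,"q"'] & H
\end{tikzcd}
\]
that satisfy the following conditions.
\begin{itemize}
\item[(D1)] The match $\mu$ is mono. Its image is convex and contains
all descendants of its boxes. It sends the lists of each branch of $L$
to the lists of a branch of $G$.
\item[(D2)] The map $c$ is mono. The image of $i+j$ lies in one layer
of $C$, and in one layer of $G$.
\item[(D3)] The underlying hypergraph of $C$ is MDA. Let $I$ and $O$ be
the inputs and outputs of $G$ that do not come from branches of $L$.
There are lifts $g_1:I\to C$ and $g_2:O\to C$ along $p$ such that
$[g_1,c_2]$ enumerates the inputs of $C$ and $[g_2,c_1]$ enumerates its
outputs, without repetition.
\item[(D4)] The lists of $H$ are the images under $\nu$ of the lists of
the branches of $R$, and the images under $q\circ g_1$ and $q\circ g_2$
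of the lists of $G$ in $I$ and $O$.
\end{itemize}
For a set $\mathfrak R$ of rules, $\Rrightarrow^*_{\mathfrak R}$ is the
equivalence relation generated by their steps.
\end{definition}

Conditions (D1)--(D3) say that $C$ is an \emph{extended boundary
complement}. In~\cite{tbgh}, (D3) is split into two cases, according to
whether the match is top-level. In the top-level case the branches of
$C$ must also be well-typed. This is automatic, since by
Lemma~\ref{lem:glue} they are then branches of $G$.

\begin{remark}
In~\cite{tbgh} the internal interface of $L$ is identified with part of
that of $G$. The last clause of (D1) makes explicit that this
identification respects order, as it must. The diagrams
$\B(\id_2,\id_2)$ and $\B(\id_2,\sym)$ differ only in one list. Without
the clause, the rule for idempotence would apply to the second and
prove $\id_2+\sym=\id_2$.
\end{remark}

\begin{definition}[Contexts]
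Let $x:i\to j$ be a fresh generator. A \emph{context} is a diagram $K$
over $\Sigma+\{x\}$ with exactly one edge labelled $x$. Deleting that
edge empties no branch, since $i+j>0$, and so leaves an e-hypergraph
$K^\circ$ over $\Sigma$. The sources and targets of the deleted edge
give a map $c:i+j\to K^\circ$.

For a diagram $L:i\to j$ over $\Sigma$, let $K[L]$ be the pushout of
$L\leftarrow i+j\to K^\circ$, which exists by Lemmas~\ref{lem:conn}
and~\ref{lem:glue}. Equip it with the images of the lists of $K$ and of
the lists of the branches of $L$.
\end{definition}

\begin{lemma}[Plugging]\label{lem:plug}
The contexts are the values of the well-typed expressions
\begin{align*}
K ::= {}& x \mid K;F \mid F;K \mid K\otimes F \mid F\otimes K\\
        & \mid \B(K,F_2,\dots,F_k),
\end{align*}
where $F$ and the $F_r$ are diagrams over $\Sigma$. Replacing $x$ by
$L$ in such an expression yields $K[L]$. In particular, $K[L]$ is a
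diagram. The map $L\to K[L]$ is injective and has convex image.
\end{lemma}

Our second observation is that the convex boundary complements are
exactly the e-hypergraphs $K^\circ$.

\begin{proposition}[Steps]\label{prop:step}
We have $G\Rrightarrow_{\langle L,R\rangle}H$ if and only if $G=K[L]$
and $H=K[R]$ for some context $K$.
\end{proposition}

A \emph{congruence} is an equivalence relation on parallel diagrams
that is respected by $;$, $\otimes$ and $\B$.

\begin{corollary}\label{cor:cong}
For every set $\mathfrak R$ of rules, $\Rrightarrow^*_{\mathfrak R}$ is
the least congruence on $\ME(\Sigma)$ that contains $\mathfrak R$.
\end{corollary}

\section{Soundness and Completeness}\label{sec:main}

The remaining argument is purely algebraic.

\begin{definition}[Structural rules]
The set $\cS$ consists of all well-typed instances, in both directions,
of
\begin{align*}
G;\B(F_1,\dots,F_k)&=\B(G;F_1,\dots,G;F_k),\\
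\B(F_1,\dots,F_k);G&=\B(F_1;G,\dots,F_k;G),\\
G\otimes\B(F_1,\dots,F_k)&=\B(G\otimes F_1,\dots,G\otimes F_k),\\
\B(F_1,\dots,F_k)\otimes G&=\B(F_1\otimes G,\dots,F_k\otimes G),\\
\B(\vec F,\B(\vec G))&=\B(\vec F,\vec G),\\
\B(F,F)&=F.
\end{align*}
\end{definition}

These are the laws of distributivity, associativity and idempotence
that~\cite{tbgh} draws as string diagrams. Commutativity already holds
in $\ME(\Sigma)$. By Corollary~\ref{cor:cong}, any equivalent
axiomatisation of joins gives the same rewriting equivalence.

Write $\sem{f}$ for the diagram of a term $f$, with joins read as
boxes. An equation $l=r$ in $\cE$ gives the rule
$\langle\sem l,\sem r\rangle$ and its converse. Let
$\ME(\Sigma)/\cS,\cE$ be the quotient by
$\Rrightarrow^*_{\cS\cup\cE}$.

\begin{proposition}[Soundness]\label{prop:sound}
The quotient $\ME(\Sigma)/\cS,\cE$ is an enriched PROP with
$F+G=\B(F,G)$. In it, $\B(F_1,\dots,F_k)=F_1+\dots+F_k$.
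\end{proposition}

\begin{theorem}[Full completeness]\label{thm:main}
Let $\Sigma$ be a signature without scalars and let $\cE$ be any set of
equations between $\Sigma$-terms. Then $\sem{-}$ induces an isomorphism
of enriched PROPs
\[
  \Syn^+(\Sigma,\cE)\;\cong\;\ME(\Sigma)/\cS,\cE .
\]
\end{theorem}

Thus every diagram represents a morphism, and $f=g$ holds in
$\Syn^+(\Sigma,\cE)$ exactly when
$\sem f\Rrightarrow^*_{\cS\cup\cE}\sem g$. The inverse of $\sem{-}$
evaluates each box as the join of its branches.

\begin{remark}
The proof uses only the universal property of $\Syn^+(\Sigma,\cE)$. It
therefore applies unchanged when the equations in $\cE$ contain joins,
with $\Syn^+(\Sigma,\cE)$ read as the enriched PROP they present. This
extension is asserted in a remark in the appendix of~\cite{tbgh}.
\end{remark}

\section{Conclusion}

We have reproved full completeness for e-hypergraph rewriting by
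treating boxes as generators and boundary complements as contexts. The
laws of joins play no part in the analysis of rewriting:
Corollary~\ref{cor:cong} holds for arbitrary rules.

The hypothesis on $\Sigma$ enters only through Lemma~\ref{lem:conn},
which lets the boundary of a redex determine the layer of the whole
redex. The appendix of~\cite{tbgh} sketches a modified rewriting system
for signatures with scalars, which we have not treated. Contexts may be
useful there too, since the edge $x$ marks a layer even when it has no
sources or targets.

\appendices

\section{Proofs for Section~\ref{sec:flat}:
String Diagram Rewrite Theory}\label{app:flat}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
The argument is standard. Given $G$ in $\MH(\Gamma)$, list its edges
$e_1,\dots,e_r$ in a topological order. Let $W_0$ be the set of inputs,
and put $Z_k=W_{k-1}\setminus s(e_k)$ and $W_k=t(e_k)\sqcup Z_k$. By
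monogamy and the choice of order, $s(e_k)\subseteq W_{k-1}$ and $W_r$
is the set of outputs. Order each $Z_k$ and define
\[
TG=\pi_0;(l(e_1)\otimes\id);\pi_1;\cdots;(l(e_r)\otimes\id);\pi_r
\]
in $\Syn(\Gamma)$. Here $\pi_k$ is the permutation between the two
listings $t(e_k)Z_k$ and $s(e_{k+1})Z_{k+1}$ of $W_k$. The first is
read as the input list when $k=0$, and the second as the output list
when $k=r$. By construction, $\sem{TG}=G$.

The ordering of $Z_k$ does not affect $TG$, since a permutation of
these wires slides past $l(e_k)\otimes\id$. Any two topological orders
differ by swaps of consecutive edges $e,e'$, neither of which feeds the
other. Let $Z$ list the wires that pass both. By interchange and
naturality of symmetry, either order contributes
$l(e)\otimes l(e')\otimes\id$, from the list $s(e)s(e')Z$ to the list
$t(e)t(e')Z$. So $T$ is well defined.

Now $T$ fixes generators and permutations. It preserves composition
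(list the edges of the first factor first) and commutes with
$-\otimes\id$ (put the new wires last). Every tensor is expressible by
these operations, so $T$ is a PROP functor. As $T\sem{-}$ fixes the
generators, it is the identity.
\end{proof}

\section{Proofs for Section~\ref{sec:ehyp}: E-Hypergraphs}

\begin{proof}[Proof of Lemma~\ref{lem:conn}]
If $\Sigma$ contained generators $a:0\to u$ and $b:v\to0$, then one of
$a$, $b$ and $a^{\otimes v};b^{\otimes u}$ would violate
Remark~\ref{rem:hyp}. So, reversing all directions if necessary, we may
assume that every generator has positive arity.

We show by induction on depth that every top-level element is
connected to a top-level input. A branch of a top-level box is a
non-empty diagram of smaller depth. It therefore has an input, so the
box has a source. Thus every top-level edge has a source. A backward
walk from any top-level element can then stop only at an input, and by
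finiteness and acyclicity it does stop.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
Let $P$ be the pushout of the underlying hypergraphs, with the stated
layers. These are well defined, since only vertices of $\Lambda$ and of
the top layer of $A$ are identified. Each edge shares a layer with its
vertices, and each box keeps its branches. A chain of ancestors can
pass from $A$ into $C$ but never back, so it cannot cycle. Hence $P$ is
an e-hypergraph, and $A\to P$ and $C\to P$ are homomorphisms.

Let $\alpha:A\to Q$ and $\gamma:C\to Q$ be a cocone in $\EHyp(\Gamma)$,
and let $u:P\to Q$ be the unique induced map of hypergraphs. We must
check that $u$ maps each branch of each box $e$ into a branch of
$u(e)$. For every branch except the merged layer, this follows from the
same property of $\alpha$ or $\gamma$.

Suppose the merged layer is a branch of $e$. Then $\gamma(\Lambda)$
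lies in a branch $\Lambda'$ of $\gamma(e)=u(e)$. Every top-level element
of $A$ is connected to $a(Z)$. Its image is thus connected to
$\alpha(a(Z))=\gamma(c(Z))\subseteq\Lambda'$, and so lies in $\Lambda'$
too.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:eval}]
Let $\widehat\Gamma$ consist of $\Gamma$ and one new generator for each
diagram of the form $\B(F_1,\dots,F_k)$ with non-empty $F_r$. Given a
diagram, keep only its top layer, and label each box there by the
generator formed from its branches. The result is a morphism of
$\MH(\widehat\Gamma)$. Conversely, a morphism of $\MH(\widehat\Gamma)$
becomes a diagram when each edge with a new label is filled with the
contents that the label names.

No edge joins two layers. An isomorphism of diagrams is therefore an
isomorphism of top layers, together with independent isomorphisms
between the contents of corresponding boxes. So the two constructions
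are mutually inverse on isomorphism classes. They preserve the PROP
structure, which involves only top layers. By Theorem~\ref{thm:flat},
\[
  \ME(\Gamma)\cong\MH(\widehat\Gamma)\cong\Syn(\widehat\Gamma).
\]

Each $F_r$ is thus the value of a $\widehat\Gamma$-term whose
generators have smaller depth than $\B(F_1,\dots,F_k)$. Induction on
depth gives (1), and (1) gives the uniqueness in (2).

For existence, it suffices by freeness to define $X$ on
$\widehat\Gamma$. It is prescribed on $\Gamma$, and \eqref{eq:eval}
defines it on the new generators by recursion on depth. This is
unambiguous, because a new generator determines $F_1,\dots,F_k$ up to
order and $+$ is commutative.
\end{proof}

\section{Proofs for Section~\ref{sec:dpo}:
DPOI-Rewriting for E-Hypergraphs}

\begin{proof}[Proof of Lemma~\ref{lem:plug}]
Apply Proposition~\ref{prop:eval}(1) to $\Sigma+\{x\}$. The number of
edges labelled $x$ in the value of an expression is the number of
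occurrences of $x$ in it. So the contexts are the values of the
expressions with one occurrence, which gives the grammar.

We proceed by induction on the expression. First, $x[L]=L$. Next,
$(K;F)[L]$ and $K[L];F$ both arise from the disjoint union of
$K^\circ$, $L$ and $F$ by gluing $L$ along $c$ and gluing the top
outputs of $K$ to the top inputs of $F$. By Lemma~\ref{lem:glue} they
have the same layers, and by definition they have the same lists. So
they are equal. The case $F;K$ is symmetric. A tensor or a box performs
no gluing: it places its operands side by side, in the top layer or in
separate branches, and this commutes with gluing in $L$.

Injective maps with convex image are closed under composition. It
remains to see that each operand of $;$, $\otimes$ or $\B$ embeds in
the result in this way. For $\otimes$ and $\B$, the operand is a union
of connected components. A composite $F;F'$ is glued along two
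injections, so both factors embed. The shared vertices are outputs of
$F$ and inputs of $F'$. Hence no path leads from an edge of $F'$ to a
vertex of $F$, or from a vertex of $F'$ to an edge of $F$. Both factors
are therefore convex.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Suppose $G=K[L]$ and $H=K[R]$, and take $C=K^\circ$. Both squares are
pushouts by definition. Condition (D1) follows from
Lemmas~\ref{lem:glue} and~\ref{lem:plug} and the definition of the
lists of $K[L]$. The map $c$ is injective because $K$ is MDA, and its
image lies in the layer of $x$. With Lemma~\ref{lem:glue}, this gives
(D2).

Deleting $x$ leaves an MDA hypergraph. Its inputs are those of $K$
together with the targets of $x$, and its outputs are those of $K$
together with the sources of $x$. Since $K[L]$ is a diagram, $p$ maps
the inputs and outputs of $K$ bijectively onto $I$ and $O$. The inverse
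maps are the lifts $g_1,g_2$ required by (D3). Finally, (D4) is the
definition of the lists of $K[R]$.

Conversely, suppose we are given a rewrite step. By (D2) and
Lemma~\ref{lem:conn}, both squares are described by
Lemma~\ref{lem:glue}. Form $K$ by adding to $C$ an edge labelled $x$,
with sources $c_1$ and targets $c_2$, in the layer that contains them.
By (D3), $K$ is monogamous, and $g_1$ and $g_2$ enumerate its inputs
and outputs.

Since $C$ is acyclic, a cycle in $K$ would pass through $x$. It would
then contain a path in $C$ from the image of $c_2$ to the image of
$c_1$. This path has at least one edge, because $c$ is injective. Its
image under $p$ joins two vertices of $\mu(L)$. But it uses no edge of
$\mu(L)$, since the edge set of $G$ is the disjoint union of those of
$C$ and $L$. This contradicts convexity, so $K$ is acyclic.

The layers of $G$ other than the branches of $L$ correspond bijectively
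to the layers of $C$, hence of $K$, and corresponding branches have
corresponding parents. Being lifts along $p$, the maps $g_1$ and $g_2$
respect this correspondence. They therefore carry the lists of $G$ to
lists of the required lengths on the layers of $K$. So $K$ is a
context with $K^\circ=C$. Now $G=K[L]$ by the last clause of (D1), and
$H=K[R]$ by (D4).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cong}]
By Proposition~\ref{prop:step} and Lemma~\ref{lem:plug}, a step
replaces one occurrence of $L$ by $R$ in an expression. Such a
replacement stays within any congruence containing $\mathfrak R$.

Conversely, the context $x$ shows that $\Rrightarrow^*_{\mathfrak R}$
contains $\mathfrak R$. A step in one argument of $;$, $\otimes$ or
$\B$ is a step in a larger context. Changing the arguments one at a
time shows that $\Rrightarrow^*_{\mathfrak R}$ is a congruence.
\end{proof}

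\section{Proofs for Section~\ref{sec:main}: Soundness and Completeness}

\begin{proof}[Proof of Proposition~\ref{prop:sound}]
By Corollary~\ref{cor:cong}, the quotient is a PROP on which $\B$ is
well defined and the equations $\cS$ hold. Commutativity, idempotence
and distributivity of $+$ are immediate. The fifth equation, together
with the symmetry of $\B$, gives
\[
  F+(G+H)=\B(F,G,H)=(F+G)+H .
\]
It also gives $\B(F_1,\dots,F_k)=F_1+\B(F_2,\dots,F_k)$ for $k\ge3$,
and the last claim follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\mathbb A=\Syn^+(\Sigma,\cE)$ and
$\mathbb Q=\ME(\Sigma)/\cS,\cE$, and let $\pi:\ME(\Sigma)\to\mathbb Q$
be the quotient functor. By Proposition~\ref{prop:sound}, $\mathbb Q$
is an enriched PROP, and its generators satisfy $\cE$ by construction.
So $\sem{-}$ induces an enriched functor $Y:\mathbb A\to\mathbb Q$.

Proposition~\ref{prop:eval} gives a PROP functor
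$X:\ME(\Sigma)\to\mathbb A$ that fixes the generators and sends boxes
to joins. The relation $XF=XG$ is therefore a congruence. It contains
$\cS$ because $\mathbb A$ is enriched, and it contains $\cE$ because
$X\sem l=l=r=X\sem r$ for each equation $l=r$. By
Corollary~\ref{cor:cong}, $X=\overline X\circ\pi$ for a PROP functor
$\overline X:\mathbb Q\to\mathbb A$, which is enriched by
\eqref{eq:eval}.

The enriched functor $\overline X\circ Y$ fixes the generators, so it
is the identity of $\mathbb A$. The PROP functors $Y\circ X$ and $\pi$
agree on generators and both send boxes to joins, so they are equal by
Proposition~\ref{prop:eval}(2). Thus $Y\circ\overline X\circ\pi=\pi$.
Since $\pi$ is surjective on morphisms, $Y\circ\overline X$ is the
identity of $\mathbb Q$.
\end{proof}

\end{document}
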